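\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ha}{\mathbb H}
\newcommand{\HD}{H^2_{\mathrm{DIFF}}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}

\title[Embeddings of 4-manifolds in 7-space modulo knots]
{Embeddings of 4-manifolds in 7-space.\\ A short proof of the classification modulo knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57R40, 57R52 (primary), 57R65 (secondary)}
\keywords{Embedding, isotopy, 4-manifold, framed link, spin bordism}

\begin{abstract}
All manifolds and embeddings are smooth.
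Crowley and Skopenkov classified the embeddings in $S^7$ of a closed connected oriented
4-manifold $N$ with torsion free $H_1(N;\Z)$, up to isotopy and connected sum with knots
$S^4\to S^7$.
We give a short proof of their theorem, including the realization of the invariants and the
explicit answer for $N=S^1\times S^3$.

We show that two embeddings with equal invariants are related by surgery on a link of
null-homologous 3-spheres in the complement.
Such a link can be moved into a small ball, and there surgery can only tie a knot.
No surgery obstruction has to be calculated.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{s:intro}

We recall the problem in \S\ref{s:problem} and state the classification in \S\ref{s:main}.
In \S\ref{s:approach} we explain the new argument and say what it takes from earlier work.

\subsection{The Knotting Problem modulo knots}\label{s:problem}

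The Knotting Problem asks for the set $E^m(N)$ of isotopy classes of embeddings of a manifold
$N$ in $S^m$; see the survey \cite{Sk08}.
Let $N$ be a closed connected oriented 4-manifold.
For $m\ge8$ the answer is classical.
For $m=7$ even the sphere can be knotted \cite{Ha66}, and it is natural to disregard such
knots at first.

\smallskip
{\bf Definition of a small ball, of $f\#g$ and of $E^7_\#(N)$.}
A {\it small ball} for an embedding $f\colon N\to S^7$ is a 7-ball $\Delta\subset S^7$ such
that $(\Delta,\Delta\cap fN)$ is a standard pair $(D^7,D^4)$.
The connected sum $f\#g$ with a knot $g\colon S^4\to S^7$ is formed by replacing this pair
with the complement of a small ball in $(S^7,gS^4)$.
So, up to isotopy, the embeddings $f\#g$ are exactly those obtained by changing $f$ inside
$\Int\Delta$.
Connected sum is an action of the group $E^7(S^4)$ on $E^7(N)$, and $E^7_\#(N)$ denotes the
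set of orbits.

\smallskip
For $H_1(N)=0$ the description of $E^7_\#(N)$ goes back to Bo\'echat and Haefliger
\cite{BH70}, and the action of knots was determined in \cite{Sk10,CS11}.
Crowley and Skopenkov \cite{CS21} described $E^7_\#(N)$ whenever $H_1(N)$ is torsion free.
Their study of $E^7(N)$ in \cite{CSII} rests on this description.
We know of no earlier proof of it other than the original one.

\subsection{Main results}\label{s:main}

Theorems \ref{t:tori} and \ref{t:gen} below are Theorems 1.1 and 1.3 of \cite{CS21}.

Let $V_{m,n}$ be the Stiefel manifold of orthonormal $n$-frames in $\R^m$.
A map $\alpha=(\alpha_1,\alpha_2)\colon S^3\to V_{4,2}$ gives an embedding
$$
\tau_\alpha\colon S^1\times S^3\to S^7,\qquad
\tau_\alpha((s,t),y)=\bigl(y,\ s\alpha_1(y)+t\alpha_2(y)\bigr)/\sqrt2 .
$$
Using the quaternions $\Ha=\R^4$, identify $V_{4,2}$ with $S^3\times S^2$ by
$(v,w)\mapsto(v,v^{-1}w)$.
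The degree and the Hopf invariant then identify $\pi_3(V_{4,2})$ with $\Z^2$.
For $[\alpha]=(l,b)$ write $\tau(l,b)$ for the class of $\tau_\alpha$ modulo knots.

\begin{Theorem}\label{t:tori}
Every element of $E^7_\#(S^1\times S^3)$ has the form $\tau(l,b)$.
We have $\tau(l,b)=\tau(l',b')$ if and only if $l=l'$ and $b\equiv b'\pmod{2l}$.
\end{Theorem}

{\bf Conventions.}
From now on $N$ is a closed connected oriented 4-manifold with torsion free $H_1(N)$.
Coefficients are in $\Z$ unless they are shown, and $\rho_d$ is reduction modulo $d$.
We work with the groups $H^q:=H^q(N)\cong H_{4-q}(N)$, all of which are free abelian.
Evaluation on the fundamental class of $Q$ is written $\int_Q$, and $\sigma(N)$ is the
signature.

\smallskip
{\bf Definition of $\HD$, of a symmetric pair and of $C_{u,l}$.}
Put
$$
\HD:=\Bigl\{u\in H^2\ :\ \rho_2u=w_2(N),\ \int_Nu^2=\sigma(N)\Bigr\}.
$$
Let $B(H^1)$ be the group of integer bilinear forms on $H^1$.
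For $l\in B(H^1)$ define $\overline l\colon H^1\to H^3$ by $l(x,y)=\int_Nx\,\overline ly$.
Call $(u,l)\in H^2\times B(H^1)$ {\it symmetric} if
$$
l(y,x)=l(x,y)+\int_Nuxy\qquad\text{for all }x,y\in H^1 .
$$
Let $d=\di u$ be the largest integer dividing $u$, with $\di0=0$. Put
$$
J_{u,l}:=2\overline l(H^1)+dH^3\qquad\text{and}\qquad C_{u,l}:=H^3/J_{u,l}.
$$

The invariants $\varkappa(f)\in H^2$ and $\lambda(f)\in B(H^1)$ of an embedding $f$ are defined
in \S\ref{s:kl}.
For two embeddings with the same values $(u,l)$ of these invariants, the relative invariant
$\beta(f_0,f_1)\in C_{u,l}$ is defined in \S\ref{s:beta}.
In \S\ref{s:compare} we check that these are the invariants of \cite{CS21}, up to sign
conventions.

\begin{Theorem}\label{t:gen}
The invariants $\varkappa$, $\lambda$ and $\beta$ depend only on classes modulo knots.

(a) The image of $\varkappa\times\lambda\colon E^7_\#(N)\to H^2\times B(H^1)$ is the set of
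symmetric pairs $(u,l)$ with $u\in\HD$. This set is non-empty.

(b) For every such pair and every $f'\in(\varkappa\times\lambda)^{-1}(u,l)$ the map
$$
\beta_{u,l}:=\beta(\,\cdot\,,f')\colon(\varkappa\times\lambda)^{-1}(u,l)\to C_{u,l}
$$
is a bijection.
\end{Theorem}

\subsection{An approach through surgery on links}\label{s:approach}

A {\it link} in a 7-manifold is a finite collection of disjoint embedded 3-spheres.

\smallskip
{\bf Definition of surgery on an embedding.}
Let $f_0,f_1\colon N\to S^7$ be embeddings and $L\subset S^7-f_0N$ a framed link.
The result $S^7_L$ of surgery on $L$ still contains $f_0N$.
We say that $f_1$ is {\it obtained from $f_0$ by surgery on $L$} if $f_1=hf_0$ for an
orientation-preserving diffeomorphism $h\colon S^7_L\to S^7$.

\begin{Theorem}[Surgery Criterion; proved in \S\ref{s:crit}]\label{t:crit}
For embeddings $f_0,f_1\colon N\to S^7$ the following are equivalent:

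(i) $f_1$ is isotopic to $f_0\#g$ for some knot $g$;

(ii) $f_1$ is obtained from $f_0$ by surgery on a link all of whose components are
null-homologous in $S^7-f_0N$;

(iii) $\varkappa(f_0)=\varkappa(f_1)$, $\lambda(f_0)=\lambda(f_1)$ and $\beta(f_0,f_1)=0$.
\end{Theorem}

The proof in \cite{CS21} starts from a spin bordism over $\C P^\infty$ between the two
exteriors and turns it into an $h$-cobordism by Kreck's modified surgery \cite{Kr99}.
This takes a diffeomorphism criterion for 7-manifolds with boundary.
It also takes two further obstructions $\eta$ and $\eta'$, which are removed by finding a
suitable knot and a suitable identification of the boundaries \cite[\S4]{CS21}.

We do not look for an $h$-cobordism, and we do not need to know which knot occurs.
We choose a bordism over which the 3-dimensional cohomology classes of the exteriors extend
too.
After surgery {\it below} the middle dimension it consists of 4-handles attached along
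null-homologous spheres, and this is (ii).
These spheres can be moved into a small ball, and this gives (i).

Surgery on links also realizes the invariants: an unknot changes $\lambda$, and a Hopf link
changes $\beta$. This replaces the parametric connected sums of \cite{CS21}.
One calculation in a sphere bundle over $N\times S^1$ shows that $\beta$ is well-defined.
No result of \cite{BH70,Sk10,CS11,CS21} is assumed; the classical theorems we use are stated in
\S\ref{s:not}.

The following ideas are borrowed.

$\bullet$ The invariants are those of \cite{BH70,CS21}.
Their expression by products, the gluing of two exteriors and the use of
$\Omega_7^{\Spin}(\C P^\infty)=0$ come from \cite{Sk10,CS11,CS21}, which build on ideas of Kreck.

$\bullet$ The class $Z^2-p_1/4$ by which we define $\beta$ is used for calculations in
\cite[Lemma 3.15 and Remark 3.21]{CS21}.
The argument in \S\ref{s:framed} follows \cite[Proposition 2.14 and Remark 3.19]{CS21}.

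$\bullet$ Surgery descriptions of knots in $S^3$ are classical \cite{Le65}, and condition (ii)
is reminiscent of the null-move of \cite{GR04}.
Lemma \ref{l:local} is an elementary instance of engulfing, cf.~\cite{St62}.

$\bullet$ Lemma \ref{l:real}.a is known from \cite{BH70} and \cite{Do87}; see also \cite{Fa94}.
The case $Z=0$, $n=1$ of Lemma \ref{l:bord} is contained in the known calculation of
$\Omega_7^{\Spin}(K(\Z,3))$, see \cite{JU25}.

\smallskip
{\bf Plan of the paper.}
In \S\ref{s:def} we define the invariants and deduce Theorems \ref{t:tori} and \ref{t:gen} from
the Surgery Criterion and five lemmas.
These lemmas are proved in \S\ref{s:lemmas}, and the Surgery Criterion in \S\ref{s:crit}.
One can read \S\ref{s:crit} directly after \S\ref{s:beta}.

\section{The invariants, and proofs modulo lemmas}\label{s:def}

\subsection{Notation and classical results}\label{s:not}

For an embedding $f\colon N\to S^7$ we write

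$\bullet$ $D$ for a closed tubular neighborhood of $fN$;

$\bullet$ $C:=S^7-\Int D$ for the exterior, which is simply connected by general position;

$\bullet$ $\pi\colon E\to N$ for the oriented normal $S^2$-bundle, where $E=\partial D$;

$\bullet$ $\pi_!\colon H^q(E)\to H^{q-2}$ for integration over the fibre, so that
$\int_E=\int_N\pi_!$.

\noindent
Objects belonging to $f_k$ get the subscript $k$.
We omit $\pi^*$ and restriction maps from formulas.
Bundle isomorphisms are linear, preserve orientation and cover $\id_N$.
A sign $\pm$ in an identity depends only on orientation conventions.
A map is {\it $k$-connected} if it is bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$.

Apart from textbook material we use the following results.

\smallskip
{\bf (F1) Unknotting} \cite{Ha61}.
Homotopic embeddings of a closed connected 3-manifold in a simply connected 7-manifold without
boundary are ambient isotopic.

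{\bf (F2) The Whitney trick} \cite{Mi61,Mi65}.
In a simply connected 8-manifold, spherical 4-dimensional homology classes with zero pairwise
intersection numbers are represented by disjoint embedded spheres.
In a simply connected 7-manifold containing $N$, a link whose components have zero intersection
number with $N$ is isotopic to a link missing $N$.

{\bf (F3) Surgery below the middle dimension} \cite[Proposition 4]{Kr99}.
Let $W$ be a compact spin manifold of dimension $m\in\{7,8\}$, and $K$ a simply connected
complex with finite skeleta.
Any map $W\to K$ can be made $\lfloor m/2\rfloor$-connected by spin surgeries in $\Int W$.

{\bf (F4) Smale's handle theorem} \cite{Sm62}, cf.~\cite[\S\S7,8]{Mi65}.
Let $W$ be a compact 8-dimensional cobordism from $V_0$ to $V_1$, a product over the boundary.
Suppose that $W,V_0,V_1$ are simply connected and that $H_q(W,V_k)=0$ for $q\le3$ and $k=0,1$.
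(By duality $H_*(W,V_0)$ is then free and concentrated in degree 4.)
Then $W$ is obtained from $V_0\times I$ by attaching 4-handles.

{\bf (F5) Bordism groups.}
$\Omega_7^{\Spin}(\C P^\infty)=0$ \cite[Lemma 6.1]{KS91}; in particular $\Omega_7^{\Spin}=0$.
Also $\Omega_6^{\Spin}(\C P^\infty)\cong\Omega_4^{\Spin^c}\cong\Z^2$ \cite[Chapter XI]{St68}.
Being torsion free, this group is detected by the numbers $\int z^3$ and $\int p_1z$.

{\bf (F6) Bundles} \cite{Mi56,Pa56}.
An oriented 4-plane bundle over $S^4$ is determined by its Euler class and $p_1$.
The bundle with clutching function $\Ad\colon S^3\to SO_4$, $\Ad(y)v=yvy^{-1}$, has $p_1=\pm4$.
The space $V_{7,4}$ is 2-connected, $\pi_3(V_{7,4})=\Z_2$ and $\pi_4(V_{7,4})=0$.

{\bf (F7) Intersection forms} \cite{Do87,MH73}.
The intersection form of $N$ is diagonalizable over $\Z$ unless it is even and indefinite.
In that case it has a hyperbolic plane as a summand, and $8$ divides $\sigma(N)$.
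(This is used only to show that $\HD\ne\emptyset$.)

\subsection{The $\varkappa$- and $\lambda$-invariants}\label{s:kl}

\begin{Lemma}[Sphere bundles]\label{l:sphere}
Let $\pi\colon T\to Q$ be the sphere bundle of an oriented 3-plane bundle $\xi$ over a closed
oriented manifold with torsion free cohomology.
Let $z\in H^2(T)$ satisfy $\pi_!z=1$, and put $U:=\pi_!(z^2)$.
Then every class in $H^*(T)$ is uniquely of the form $za+a'$ with $a,a'\in H^*(Q)$, and
$$
w_2(\xi)=\rho_2U,\qquad w_2(T)=w_2(Q)+\rho_2U,\qquad p_1(T)=p_1(Q)+(2z-U)^2 .
$$
\end{Lemma}

\begin{proof}
The first assertion is the Leray--Hirsch theorem.
The Euler class of the vertical tangent bundle is $e=2z+v$ for some $v\in H^2(Q)$.
This bundle is stably isomorphic to $\pi^*\xi$, so $\rho_2e=w_2(\xi)$ and $e^2=p_1(\xi)$.
Hence $0=\pi_!(e^2)=4(U+v)$. Thus $e=2z-U$, and the formulas follow.
\end{proof}

The composition $H^q(C)\to H^q(E)\xrightarrow{\pi_!}H^{q-2}$ is the Alexander duality
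isomorphism for $1\le q\le5$. In particular, the homology of $C$ is free abelian.
Define $z\in H^2(C)$ and, for $x\in H^1$, the class $\widehat x\in H^3(C)$ by
$$
\pi_!z=1\qquad\text{and}\qquad\pi_!\widehat x=x .
$$
In terms of linking numbers $z=\pm\lk(fN,\cdot)$, and $\widehat x=\pm\lk(fP,\cdot)$ for a closed
oriented hypersurface $P\subset N$ dual to $x$.

\smallskip
{\bf Definition of $\varkappa$ and $\lambda$.}
By Lemma \ref{l:sphere} there are unique $u\in H^2$, $c\in H^4$ and $l\in B(H^1)$ such that
\begin{equation}\label{e:def}
z^2=zu+c\qquad\text{and}\qquad\widehat x=zx+\overline lx\qquad\text{in }H^*(E)
\end{equation}
for all $x\in H^1$. Put $\varkappa(f):=u$ and $\lambda(f):=l$.

\begin{Lemma}\label{l:kl}
Let $u=\varkappa(f)$ and $l=\lambda(f)$.

(a) $u\in\HD$ and $p_1(N)=3u^2$.

(b) The pair $(u,l)$ is symmetric, and $\int_Eyz\widehat x=l(x,y)$ for all $x,y\in H^1$.

(c) If $x$ is dual to a closed oriented hypersurface $P$ and $P'\subset N$ is a parallel copy
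of $P$, then $l(x,x)=\pm\lk(fP,fP')$.
\end{Lemma}

\begin{proof}
A 6-dimensional class which extends over $C$ has zero integral over $E$.

(a) We have $0=\int_Ez^3=\int_N(u^2+c)$, so $c=-u^2$.
The hypersurface $E\subset S^7$ is stably parallelizable.
So Lemma \ref{l:sphere} gives $\rho_2u=w_2(N)$ and $0=p_1(N)+u^2+4c=p_1(N)-3u^2$.
By the signature theorem $\int_Nu^2=\sigma(N)$.

(b) By \eqref{e:def} we have $0=\int_E\widehat x\widehat y=\int_Nuxy+l(x,y)-l(y,x)$.
Hence $\int_Eyz\widehat x=\int_Nuyx+l(y,x)=l(x,y)$.

(c) Since $x|_{P'}=0$, on $\pi^{-1}P'$ we have $\widehat x=\overline lx$.
The class $\lk(fP,\cdot)$ is defined on the whole disk bundle over $P'$, so on $\pi^{-1}P'$ it
is the pull-back of its restriction to $fP'$.
As $\pi^*$ is injective, $\int_{P'}\overline lx=\pm\lk(fP,fP')$.
\end{proof}

{\bf The trace of a surgery.}
Suppose that $f_1$ is obtained from $f_0$ by surgery on $L\subset\Int C_0$.
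Then we may take $E_1=E_0$, and $C_1$ is the result of surgery on $C_0$.
The {\it trace} $W$ is $C_0\times I$ with 4-handles attached along $L\times1$.
It is spin, and $z_0$ extends to a class $Z\in H^2(W)$.
Since $\pi_!Z=1$, we have $Z|_{C_1}=z_1$.
So {\it surgery preserves $z|_E$ and $\varkappa$.}

\subsection{The $\beta$-invariant}\label{s:beta}

For a bundle isomorphism $\varphi\colon E_0\to E_1$ put
$$M=M_\varphi:=C_0\cup_\varphi(-C_1),$$
and write $E$ for $E_0=E_1\subset M$.

\smallskip
{\bf Definition of a framed isomorphism.}
Fix a parallelization of $S^7$.
The differential of the linear extension $D_0\to D_1$ of $\varphi$ is then a map
$\Gamma_\varphi\colon D_0\to GL_7^+(\R)$.
Call $\varphi$ {\it framed} if $\Gamma_\varphi$ is null-homotopic.

\smallskip
The stable tangent bundle of $M_\varphi$ is obtained by clutching the trivial bundles over $C_0$
and $C_1$ by $\Gamma_\varphi|_E$.
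(To get the tangent bundle itself one must also reverse the line normal to $E$. This makes no
difference after a trivial line is added.)
So for framed $\varphi$ the manifold $M_\varphi$ is stably parallelizable.
A composition of framed isomorphisms is framed.

\begin{Lemma}[Framing; proved in \S\ref{s:framed}]\label{l:framed}
If $\lambda(f_0)=\lambda(f_1)$, then a framed isomorphism $E_0\to E_1$ exists.
\end{Lemma}

In the rest of this subsection all embeddings have $\varkappa=u$ and $\lambda=l$, and
$d:=\di u$.
For any $\varphi$ we have $z_1=z_0+v$ on $E$ for some $v\in H^2$.
Then $u=\pi_!(z_1^2)=u+2v$, so $v=0$.
By \eqref{e:def} also $\widehat x_0=\widehat x_1$ on $E$.
Hence the Mayer--Vietoris sequence provides

$\bullet$ a class $Z\in H^2(M)$ which restricts to $z_0$ and $z_1$;

$\bullet$ a homomorphism $X\colon H^1\to H^3(M)$ such that $X(x)$ restricts to $\widehat x_0$
and $\widehat x_1$.

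\smallskip
{\bf Definition of a gluing and of $\omega$.}
A {\it gluing} of $f_0$ and $f_1$ is a triple $\Phi=(\varphi,Z,X)$ as above for which
$M_\varphi$ is spin. Define $\omega(\Phi)\in H^3\otimes\Q$ by
$$
\int_Nx\,\omega(\Phi)=\int_M\Bigl(Z^2-\frac14p_1(M)\Bigr)X(x)\qquad\text{for all }x\in H^1 .
$$

\begin{Lemma}[Indeterminacy; proved in \S\ref{s:indet}]\label{l:indet}
(a) For any two gluings $\Phi,\Phi'$ of $f_0$ and $f_1$ we have
$\omega(\Phi)-\omega(\Phi')\in J_{u,l}$.

(b) By changing $Z$ and $X$, with $\varphi$ fixed, one can add any element of $J_{u,l}$ to
$\omega(\Phi)$.
\end{Lemma}

{\bf Definition of $\beta$.}
By Lemma \ref{l:framed} there is a gluing with $p_1(M)=0$.
So by Lemma \ref{l:indet}.a the class $\omega(\Phi)$ lies in $H^3$ for every gluing, and
$$\beta(f_0,f_1):=[\omega(\Phi)]\in C_{u,l}$$
does not depend on $\Phi$.
By isotopy extension and uniqueness of tubular neighborhoods, $\varkappa$, $\lambda$ and $\beta$
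are isotopy invariants.

\begin{Lemma}[Transitivity; proved in \S\ref{s:indet}]\label{l:trans}
$\beta(f_0,f_2)=\beta(f_0,f_1)+\beta(f_1,f_2)$.
In particular, $\beta(f_1,f_0)=-\beta(f_0,f_1)$.
\end{Lemma}

We shall use the Mayer--Vietoris coboundary $\delta\colon H^q(E)\to H^{q+1}(M)$.
The class $\delta a$ vanishes on $C_0$ and on $C_1$, and we fix its sign by
\begin{equation}\label{e:delta}
\int_M(\delta a)\,w=\int_Ea\,w\qquad\text{for }w\in H^{6-q}(M).
\end{equation}

\subsection{Deduction of Theorems \ref{t:tori} and \ref{t:gen}}\label{s:deduce}

\begin{Lemma}[Realization; proved in \S\S\ref{s:realk},\,\ref{s:reallb}]\label{l:real}
(a) The set $\HD$ is non-empty, and each of its elements is $\varkappa(f)$ for some $f$.

(b) For every $f_0$, $a\in H^3$ and $\varepsilon\in\{1,-1\}$ there is $f_1$ with
$\varkappa(f_1)=\varkappa(f_0)$ and $\lambda(f_1)=\lambda(f_0)+\varepsilon\,a\otimes a$.
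Here $(a\otimes a')(x,y):=\int_Nxa\cdot\int_Nya'$.

(c) For every $f_0$ and $a\in H^3$ there is $f_1$ with the same $\varkappa$ and $\lambda$ as
$f_0$ and with $\beta(f_0,f_1)=[a]$.
\end{Lemma}

For $N=S^1\times S^3$ we have $H^2=0$, $B(H^1)=\Z$ and $C_{0,l}=\Z/2l\Z$.

\begin{Lemma}[Calculation for tori; proved in \S\ref{s:calc}]\label{l:calc}
We have $\lambda(\tau(l,b))=\pm l$ and $\beta(\tau(l,b),\tau(l,b'))=\pm(b-b')\in\Z/2l\Z$.
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{t:gen}]
By the implication (i)$\Rightarrow$(iii) of Theorem \ref{t:crit} and by transitivity, the
invariants depend only on classes modulo knots.
By (iii)$\Rightarrow$(i) and transitivity, $\beta_{u,l}$ is injective.
It is surjective by Lemma \ref{l:real}.c. This proves (b).

By Lemma \ref{l:kl} every value of $\varkappa\times\lambda$ is a symmetric pair with $u\in\HD$.
Conversely, let $(u,l)$ be such a pair.
Lemma \ref{l:real}.a gives $f$ with $\varkappa(f)=u$.
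The form $l-\lambda(f)$ is symmetric.
It is therefore an integer combination of forms $a\otimes a$, because
$a\otimes a'+a'\otimes a=(a+a')\otimes(a+a')-a\otimes a-a'\otimes a'$.
So $(u,l)$ is realized by repeated use of Lemma \ref{l:real}.b.
The image is non-empty by Lemma \ref{l:real}.a.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tori}]
Apply Theorem \ref{t:gen}.b with $f'=\tau(l,0)$, and use Lemma \ref{l:calc}.
\end{proof}

\subsection{Appendix: comparison with the original definitions}\label{s:compare}

This subsection is not used in the proofs.

Let $N_0$ be $N$ with an open ball removed.
In \cite[\S2.2]{CS21} the values of $\varkappa$ and $\lambda$ are the numbers $\lk(fN,\xi Y)$
and $\lk(fP,\xi Y)$ for cycles $P,Y\subset N_0$.
Here $\xi$ is a section of $\pi$ over $N_0$ such that the class determined by $\xi(N_0)$ in
$H_4(E)$ vanishes in $H_4(C)$.
The Poincar\'e dual of this class extends over $C$ and has degree one on the fibre, so it is $z$.
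Thus $[\xi Y]=z\cap[\pi^{-1}Y]$.
The first linking number is therefore $\pm\int_{\pi^{-1}Y}z^2=\pm\int_Y\varkappa(f)$.
The second is $\pm\int_Eyz\widehat x=\pm\lambda(f)(x,y)$, where $x,y$ are dual to $P,Y$.

In \cite[\S2.3]{CS21} one takes $\varphi$ with $M_\varphi$ parallelizable.
(A framed $\varphi$ will do, since stably parallelizable 7-manifolds are parallelizable.)
The invariant $\beta$ is the class of an element $b\in H^3(N;\Z_d)$ such that
$\delta b=\pm\rho_dZ^2$.
Such an element exists because $z_k^2$ is divisible by $d$ in $H^4(C_k)\cong H^2$ and
$H^3(E)=H^3(C_0)\oplus H^3$.
Multiplying by $X(x)$ and using \eqref{e:delta}, we get $b=\pm\rho_d\omega(\Phi)$.

So the two sets of invariants agree up to universal signs.
These signs affect neither $\HD$ nor $C_{u,l}$.
They affect only the sign of the term $\int_Nuxy$ in the symmetry relation, and ours are chosen
to give the relation as it is stated in \cite[\S1.2]{CS21}.

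\section{Proofs of lemmas}\label{s:lemmas}

\subsection{Framed isomorphisms (Lemma \ref{l:framed})}\label{s:framed}

The differentials $df_0$ and $df_1$ are sections of the bundle of monomorphisms $TN\to\R^7$,
whose fibre is homotopy equivalent to $V_{7,4}$.
It suffices to show that they are homotopic.
Indeed, the covering homotopy property then gives a null-homotopic map
$\Gamma\colon N\to GL_7^+(\R)$ with $\Gamma\circ df_0=df_1$.
It induces an isomorphism of the normal bundles, which we deform to an isometry $\varphi$.
Then $\Gamma_\varphi|_N$ is homotopic to $\Gamma$.

By (F6) the only obstruction to a homotopy between $df_0$ and $df_1$ is the primary one, in
$H^3(N;\Z_2)=\mathrm{Hom}(H_3(N),\Z_2)$.
The group $H_3(N)$ is generated by closed connected oriented hypersurfaces $P$.
So it suffices to find a homotopy over each such $P$.

By (F1) we may assume that $f_0=f_1$ on $P$.
The positive normal of $P$ in $N$ is taken by $df_0$ and $df_1$ to two nowhere zero sections of
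the 4-dimensional normal bundle of $f_0P$.
The only obstruction to a homotopy between these lies in $H^3(P;\pi_3(S^3))=\Z$.
It counts the zeros of a generic homotopy of sections, so up to sign it equals
$\lk(f_0P,f_0P')-\lk(f_1P,f_1P')$.
This is zero by Lemma \ref{l:kl}.c. \qed

\subsection{Indeterminacy and transitivity of $\beta$ (Lemmas \ref{l:indet} and \ref{l:trans})}
\label{s:indet}

\begin{proof}[Proof of Lemma \ref{l:indet}.a]
Join $C_0$ to $C_1$ by two cylinders $E_0\times I$, attached to $C_1$ by $\varphi$ and by
$\varphi'$ respectively.
The resulting space $\Theta$ is the union of $M=M_\varphi$ and $M'=M_{\varphi'}$, and
$M\cap M'=C_0\sqcup C_1$.
The union $T$ of the two cylinders is the sphere bundle of an oriented 3-plane bundle over
$N\times S^1$, and $[M]-[M']=\pm[T]$ in $H_7(\Theta)$.

The classes $Z$ and $Z'$ agree on $M\cap M'$, so they are restrictions of one class on $\Theta$.
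We denote it again by $Z$, and similarly for $X(x)$ and $X'(x)$.
The tangent bundles of $M$ and $M'$ glue to a bundle over $\Theta$ whose restriction to $T$ is
the tangent bundle of $T$. Therefore
\begin{equation}\label{e:torus}
\int_Nx\,\bigl(\omega(\Phi)-\omega(\Phi')\bigr)=\pm\int_T\Bigl(Z^2-\frac14p_1(T)\Bigr)X(x).
\end{equation}
The class $w_2$ of this bundle vanishes on $M$ and on $M'$.
Since $H^1(M\cap M';\Z_2)=0$, it vanishes on $\Theta$. So $T$ is spin.

Apply Lemma \ref{l:sphere} to $T$ and $Z$.
The class $U=\pi_!(Z^2)\in H^2(N\times S^1)$ restricts to $u$ on $N$, and
$\rho_2U=w_2(N)=\rho_2u$.
Hence $U=u+2ty$, where $t$ generates $H^1(S^1)$ and $y\in H^1$.
Since $p_1(N)=3u^2$, on $T$ we have
$$
Z^2-\frac14p_1(T)=UZ-\frac14(U^2+3u^2)=2tyZ+u\,(Z-u-ty).
$$
The last summand is divisible by $d$.
So \eqref{e:torus} is an integer congruent modulo $d$ to
$\pm2\int_Eyz\widehat x=\pm2l(x,y)$, by Lemma \ref{l:kl}.b.
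As this holds for all $x$, we get $\omega(\Phi)-\omega(\Phi')\in\pm2\overline ly+dH^3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:indet}.b]
Replace $Z$ by $Z+\delta y$, where $y\in H^1$.
We have $(\delta y)^2=0$.
So by \eqref{e:delta} the number $\int_Nx\,\omega$ increases by $2\int_Eyz\widehat x=2l(x,y)$.
That is, $\omega$ increases by $2\overline ly$.

Choose $v\in H^2$ with $\int_Nuv=d$.
Given $a\in H^3$, replace $X(x)$ by $X(x)+(\int_Nxa)\,\delta v$.
Since $p_1(M)|_E=0$ and $\int_Evz^2=d$, the class $\omega$ increases by $da$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:trans}]
Identify $E_0$, $E_1$ and $E_2$ by framed isomorphisms $E_0\to E_1\to E_2$.
The union $C_0\cup C_1\cup C_2$ contains three stably parallelizable manifolds
$M_{jk}=C_j\cup(-C_k)$, $j<k$, and $[M_{02}]=[M_{01}]+[M_{12}]$.
By the Mayer--Vietoris sequence the classes $z_k$ extend to one class $Z$ on the union, and the
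classes $\widehat x_k$ to one class $X(x)$, which can be chosen linear in $x$.
Evaluate $Z^2X(x)$ on the three fundamental classes.
\end{proof}

\subsection{Realization of $\varkappa$ (Lemma \ref{l:real}.a)}\label{s:realk}

By the Wu formula, $\rho_2u=w_2(N)$ if and only if $u$ is characteristic for the intersection
form. Use (F7).
For a diagonal form the sum of the basis vectors lies in $\HD$.
Otherwise $2e+\frac14\sigma(N)e'$ does, where $e,e'$ is the standard basis of a hyperbolic
summand.

Now take any $u\in\HD$.
Since $\dim N=4$, there is a complex 2-plane bundle over $N$ with $c_1=-u$ and $c_2=u^2$.
Its projectivization $E$ is the boundary of a linear $D^3$-bundle $D$ over $N$.
The hyperplane class $z\in H^2(E)$ satisfies $\pi_!z=1$ and $z^2=zu-u^2$, so $z^3=0$.
By Lemma \ref{l:sphere} the manifold $D$ is spin, and $p_1(E)=p_1(N)-3u^2=0$.
Hence by (F5) $E$ bounds a spin manifold $C'$ over which $z$ extends, and
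$\Sigma:=D\cup_EC'$ is a closed spin 7-manifold containing $N$.

By (F3) we may assume that $C'$ is simply connected and that $z\colon\pi_2(C')\to\Z$ is an
isomorphism.
Then $\pi_2(C')$ is generated by a fibre of $E$, so $\Sigma$ is 2-connected.
By (F5) and (F3) there is a 3-connected cobordism from $\Sigma$ to $S^7$.
By (F4), $S^7$ is the result of surgery on a framed link $L\subset\Sigma$.

The Thom class in $H^3(D,E)=H^3(\Sigma,C')$ is, up to sign, the coboundary of $z\in H^2(C')$.
So it maps to zero in $H^3(\Sigma)$.
Thus every 3-cycle in $\Sigma$ has zero intersection number with $N$, and by (F2) we may assume
that $L\subset\Int C'$.
Surgery on $L$ now gives an embedding $f\colon N\to S^7$ with tubular neighborhood $D$.
The class $z$ extends over the 4-handles, hence over the exterior of $f$.
So $\varkappa(f)=u$. \qed

\subsection{Realization of $\lambda$ and $\beta$ (Lemma \ref{l:real}.b,c)}\label{s:reallb}

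Since $C_0$ is simply connected, $\pi_3(C_0)\to H_3(C_0)$ is onto.
So by general position there is an embedded 3-sphere $A\subset\Int C_0$ with
$$\widehat x_0(A)=\int_Nxa\qquad\text{for all }x\in H^1 .$$
For a 3-sphere $S\subset\Int C_0$ put $m_S:=\lk(S,\cdot)\in H^3(S^7-S)$.
This class is defined on $D_0$, so $m_S|_E$ comes from $N$.
By the symmetry of linking numbers, $\int_Nx\,m_S=\pm\widehat x_0(S)$.
In particular $m_A|_E=\pm a$, while $m_S|_E=0$ if $S$ is null-homologous in $C_0$.

Let $C_1$ be the result of surgery on a framed link $L\subset\Int C_0$.
A class in $H^3(C_0-L)$ extends over $C_1$ if it vanishes on the framed push-offs of the
components of $L$.

\begin{proof}[Proof of (b)]
By (F1) $A$ is unknotted in $S^7$.
So we may regard it as a fibre of the Hopf fibration $S^7\to S^4$, or of the mirror image of
this fibration. Give $A$ the framing of a fibre.
Its push-off $A'$ has $\lk(A,A')=\varepsilon'$, where $\varepsilon'\in\{1,-1\}$ is at our
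disposal.
Surgery on $A$ gives $S^7$ again, its trace on $S^7$ being $\Ha P^2$ with two balls removed.
We obtain an embedding $f_1$ with $\varkappa(f_1)=\varkappa(f_0)$.

The class $\widehat x_0-\varepsilon'\widehat x_0(A)\,m_A$ vanishes on $A'$, so it extends over
$C_1$. Its image under $\pi_!$ is $x$, so the extension is $\widehat x_1$.
Restricting to $E$ and using \eqref{e:def}, we get
$\lambda(f_1)=\lambda(f_0)\pm\varepsilon'a\otimes a$.
\end{proof}

\begin{proof}[Proof of (c)]
Take an embedded sphere $B\subset\Int C_0-A$ which is homotopic in $C_0$ to the Hopf map
$S^3\to S^2$ onto a fibre of $E$. Then $B$ is null-homologous in $C_0$.
Meridians of $A$ are null-homotopic in $C_0$, so by adding them to $B$ we can arrange that
$\lk(A,B)=1$.
By (F1), applied to $A$ in $S^7$ and then to $B$ in $S^7-A\simeq S^3$, the link $A\sqcup B$ is a
Hopf link. Give it the standard framing.
The trace of surgery on $S^7$ is then $S^4\times S^4$ with two balls removed.
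So we obtain an embedding $f_1\colon N\to S^7$.
The trace $W$ of the surgery on $C_0$ lies in $S^4\times S^4$, so $M:=\partial W=M_{\id}$ is
stably parallelizable.

The class $\widehat x_0-\widehat x_0(A)\,m_B$ vanishes on both push-offs and equals
$\widehat x_0$ on $E$. Hence $\lambda(f_1)=\lambda(f_0)$.

Take a gluing $(\id,Z,X)$ in which $Z$ is restricted from $W$, and fix $x\in H^1$.
Let $s\in H_4(W)$ be the image of the Poincar\'e dual of $X(x)\in H^3(M)$, so that
$\int_Nx\,\omega=Z^2(s)$.
Let $D_A,D_B\in H_4(W,C_0)$ be the cores of the two handles, extended down to $C_0\times0$.
The core $D_B$ gives a null-homotopy in $W$ of the Hopf map onto the fibre.
This extends the inclusion of the fibre to a map $\C P^2\to W$. Let $k\in H_4(W)$ be its class.
Then $Z^2(k)=1$, and
$$
s\cdot D_A=\pm\widehat x_0(A),\qquad s\cdot D_B=\pm\widehat x_0(B)=0,\qquad
k\cdot D_A=\pm1,\qquad k\cdot D_B=0 .
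$$
The last two equalities hold because $k$ is represented by $D_B$ together with a chain in $C_0$
bounded by $B$.
So these two numbers are the linking numbers of $B$ with $A$ and with the push-off of $B$.

By duality, a class in $H_4(W)$ which has zero intersection with $D_A$ and $D_B$ vanishes in
$H_4(W,C_1)$.
So $s=\pm\widehat x_0(A)\,k+s'$, where $s'$ comes from $H_4(C_1)$.
The class $z_1^2\in H^4(C_1)\cong H^2$ is divisible by $d=\di\varkappa(f_0)$. Therefore
$$
\int_Nx\,\omega=Z^2(s)\equiv\pm\widehat x_0(A)=\pm\int_Nxa\pmod d .
$$
Thus $\beta(f_0,f_1)=\pm[a]$. If the sign is negative, start from $-a$.
\end{proof}

\subsection{Calculation for knotted tori (Lemma \ref{l:calc})}\label{s:calc}

Define an open embedding
$$
\iota_{l,b}\colon\Ha\times S^3\to S^7,\qquad
\iota_{l,b}(v,y)=\bigl(y,\ y^{l+b}vy^{-b}\bigr)\big/\sqrt{1+|v|^2}.
$$
Its restriction to $S^1\times S^3$, where $S^1\subset\C\subset\Ha$, is $\tau_\alpha$ for the map
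$\alpha$ corresponding to $y\mapsto(y^l,y^biy^{-b})\in S^3\times S^2$.
So it represents $\tau(l,\pm b)$.
The sign of $b$ does not affect the lemma, and we ignore it.

By Lemma \ref{l:kl}.c, $\lambda(\tau(l,b))$ is up to sign the linking number of
$\iota_{l,b}(1\times S^3)$ and $\iota_{l,b}((-1)\times S^3)$.
Slide the second sphere to $\iota_{l,b}(0\times S^3)=S^3\times0$.
The linking number is then seen to be, up to sign, the degree $l$ of $y\mapsto y^l$.

As tubular neighborhoods for $\tau(l,b)$ and $\tau(l,b')$ take the images of $\nu\times S^3$,
where $\nu$ is a tubular neighborhood of $S^1$ in $\Ha$.
The diffeomorphism $\Psi:=\iota_{l,b'}\iota_{l,b}^{-1}$ restricts to a bundle isomorphism
$\varphi$.
We calculate the two terms of $\omega$ for $M=M_\varphi$.

$\bullet$ Let $D^2\subset\C$ be the unit disk.
The two images of $(D^2-\Int\nu)\times S^3$ form a submanifold $S^2\times S^3\subset M$ which
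meets a fibre of $E$ transversely in one point.
So its dual, with a suitable orientation, can be taken as $Z$.
The normal bundle of this submanifold is framed by the quaternions $j$ and $k$. Hence $Z^2=0$.

$\bullet$ The map $\Gamma_\varphi$ extends, as $d\Psi$, over the image of $\iota_{l,b}$.
This image deformation retracts to $S^3\times0$.
There $d\Psi$ is conjugate to $1\oplus\Ad^{b'-b}$ by a map $S^3\to GL_7^+(\R)$, and such
conjugation does not change the class in $\pi_3$.
So the stable tangent bundle of $M$ is pulled back from the bundle over $S^4$ with clutching
function $\Ad^{b'-b}$.
The map $M\to S^4$ is the collapse onto the suspension of $E$, followed by the suspension of
$E\to S^1\times S^3\to S^3$.
Hence $M$ is spin, and by (F6) $p_1(M)=\pm4(b-b')\,\delta a$ for a generator $a$ of $H^3$.

For a generator $x$ of $H^1$ we have $\int_M(\delta a)X(x)=\int_Ea\widehat x=\pm1$.
So $\omega=\pm(b-b')a$. \qed

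\section{Proof of the Surgery Criterion (Theorem \ref{t:crit})}\label{s:crit}

\subsection{Proof using Lemmas \ref{l:bord} and \ref{l:local}}

\begin{Lemma}[Null-bordism; proved in \S\ref{s:bord}]\label{l:bord}
Let $M$ be a closed spin 7-manifold, and let $Z\in H^2(M)$ and $X_1,\dots,X_n\in H^3(M)$ satisfy
$$\int_MZ^2X_i=\int_Mp_1(M)X_i=0\qquad\text{for all }i.$$
Then $M$ bounds a compact spin manifold over which $Z,X_1,\dots,X_n$ extend.
\end{Lemma}

\begin{Lemma}[Localization; proved in \S\ref{s:local}]\label{l:local}
Let $\Delta$ be a small ball for $f$, and let $L\subset S^7-fN$ be a link whose components are
null-homologous in $S^7-fN$.
Then $L$ is isotopic in $S^7-fN$ to a link in $\Int\Delta$.
\end{Lemma}

\begin{proof}[Proof of (iii)$\Rightarrow$(ii)]
By Lemmas \ref{l:framed} and \ref{l:indet}.b there is a gluing $(\varphi,Z,X)$ with $\varphi$
framed and $\omega=0$.
Let $x_1,\dots,x_n$ be a basis of $H^1$, and put $X_i:=X(x_i)$.
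Then $p_1(M_\varphi)=0$ and $\int Z^2X_i=0$.
So Lemma \ref{l:bord} gives a spin manifold $W$ with $\partial W=M_\varphi$ and a map
$$(Z,X_1,\dots,X_n)\colon W\to K:=\C P^\infty\times K(\Z,3)^n .$$
By (F3) we may assume that this map is 4-connected.
Its restriction to $C_k$ is an isomorphism on $H_q$ for $q\le3$, because the homology of $C_k$ is
free and the given classes restrict to bases of $H^2(C_k)$ and $H^3(C_k)$.
Hence $W$ is simply connected, and
$$H_q(C_k)\to H_q(W)\quad\text{is an isomorphism for }q\le3\text{ and }k=0,1 .$$
Regard $W$ as a cobordism from $C_0$ to $C_1$ which is a product over $E$.
By (F4) it is the trace of surgery on a framed link $L\subset\Int C_0$.
The components of $L$ bound in $W$, so they are null-homologous in $C_0$.
The result of this surgery on $C_0$ is identified with $C_1$ by a diffeomorphism equal to
$\varphi$ on the boundary.
Extending it linearly over $D_0$ gives $h\colon S^7_L\to S^7$ with $hf_0=f_1$.
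\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(i)]
By Lemma \ref{l:local} and isotopy extension we may assume that the surgery takes place in the
interior of a small ball $\Delta$ for $f_0$.
Then the 7-ball $\Delta':=S^7-\Int\Delta$ lies in $S^7_L$ as well as in $S^7$.
Any two orientation-preserving embeddings of a 7-ball in $S^7$ are ambient isotopic.
So, after changing $h$ and $f_1=hf_0$ by an isotopy of $S^7$, we may assume that $h$ is the
identity near $\Delta'$.
Then $f_1$ coincides with $f_0$ near $f_0^{-1}\Delta'$ and takes the rest of $N$ into
$\Int\Delta$. This means that $f_1=f_0\#g$ for some knot $g$.
\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii)]
For $N=S^4$ condition (iii) always holds.
So, as shown above, $g$ is obtained from the standard embedding by surgery on a link.
Take the connected sum with $f_0$ using a small ball which misses this link.
We see that $f_0\#g$ is obtained from $f_0$ by surgery on a link in $\Delta-f_0N$, where $\Delta$
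is a small ball for $f_0$.
The components are null-homologous because $\Delta-f_0N\simeq S^2$.
\end{proof}

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)]
The trace $W$ is spin, $z_0$ extends over it, and $\varkappa(f_0)=\varkappa(f_1)$ (\S\ref{s:kl}).
The classes $\widehat x_0$ vanish on the attaching spheres, so they extend over $W$ too, and the
extensions can be chosen linear in $x$.
Their restrictions to $C_1$ are the classes $\widehat x_1$, as one sees by applying $\pi_!$.
So $\lambda(f_0)=\lambda(f_1)$ by \eqref{e:def}.
Restricting all these classes to $\partial W=M_{\id}$ gives a gluing.
It has $\omega=0$, because characteristic numbers of a boundary vanish.
\end{proof}

\subsection{Proof of the Null-bordism Lemma \ref{l:bord}}\label{s:bord}

By (F5) $M$ bounds a spin manifold $W$ over which $Z$ extends.
By (F3) we may assume that $Z\colon W\to\C P^\infty$ is 4-connected.
Let $c_i\in H_4(M)$ be Poincar\'e dual to $X_i$, and let $s_i$ be its image in $H_4(W)$.
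By Poincar\'e--Lefschetz duality, $X_i$ extends over a manifold bounded by $M$ if and only if
$c_i$ vanishes in that manifold. So we have to kill the classes $s_i$. Observe that

$\bullet$ each $s_i$ is spherical. Indeed, $Z^2(s_i)=\int_MZ^2X_i=0$, so $s_i$ comes from
$H_5(\C P^\infty,W)$, which equals $\pi_5(\C P^\infty,W)$ by the relative Hurewicz theorem;

$\bullet$ $s_i\cdot s_j=0$ for all $i$ and $j$, because these classes come from the boundary;

$\bullet$ $p_1(W)(s_i)=\int_Mp_1(M)X_i=0$.

\noindent
By (F2) the $s_i$ are represented by disjoint embedded spheres $S_i\subset\Int W$.
By (F6) their normal bundles are trivial.
Remove open tubular neighborhoods $S_i\times\Int D^4$ to get $W^\circ$, and glue in copies of
$D^5\times S^3$ to get $W'$.
The spin structure and $Z$ extend from $W^\circ$ to $W'$.

By excision $H_5(W,W^\circ)=0$, so $H_4(W^\circ)\to H_4(W)$ is injective.
Hence $c_i$ is homologous to $S_i\times\mathrm{pt}$ already in $W^\circ$.
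This sphere bounds a disk in $W'$. So $W'$ is the required manifold. \qed

\subsection{Proof of the Localization Lemma \ref{l:local}}\label{s:local}

Put $Y:=S^7-fN$ and $V:=\Int\Delta-fN\simeq S^2$.
Call a link in $Y$ {\it local} if it is isotopic in $Y$ to a link in $V$.

Both $Y$ and $V$ are simply connected, and $H_2(V)\to H_2(Y)$ is an isomorphism.
So $\pi_3(Y,V)\cong H_3(Y,V)$ by the relative Hurewicz theorem.
Hence each component of $L$ is homotopic into $V$.
By general position $L$ is homotopic to a link in $V$.
A generic homotopy of 3-spheres in a 7-manifold is an isotopy except at finitely many moments,
at each of which two sheets cross at a single point.
So it suffices to prove that {\it if $L''$ is obtained from a local link $L'$ by one crossing,
then $L''$ is local.}

Up to isotopy, a crossing pushes a finger from one sheet along an arc $\gamma$ and through the
other sheet. The arc meets $L'$ only at its ends.
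The finger can be made arbitrarily thin, so $L''$ is isotopic into any neighborhood of
$L'\cup\gamma$.
It therefore suffices to move $L'\cup\gamma$ into $V$ by an ambient isotopy of $Y$.

First move $L'$ into $V$, carrying $\gamma$ along. Short end segments of $\gamma$ now lie in $V$.
Since $L'$ has codimension 4, the space $Y-L'$ is simply connected and $V-L'$ is connected.
So the rest of $\gamma$ is homotopic in $Y-L'$, relative to its ends, to an arc in $V-L'$.
By general position this homotopy can be made an isotopy of $\gamma$.
It extends to an ambient isotopy fixed on $L'$. \qed

\end{document}
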